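\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\begin{center}
{\LARGE\bf A recurrence for the $q$-power function\\[5pt]
and twists of $U_q(\widehat{sl}_2)$ and $Y(sl_2)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the two-parameter element of Khoroshkin, Stolin
and Tolstoy is a twist of the quantum affine algebra $U_q(\widehat{sl}_2)$.
Raising the exponent of this $q$-power function by one multiplies it by a
linear factor, and the two sides of the cocycle equation then obey the same
first-order recurrence. The argument applies directly to the Yangian
$Y(sl_2)$. It also yields the addition laws on which the original proof was
based.
\end{abstract}

\section{Introduction}

A twist of a quasitriangular Hopf algebra turns one solution of the
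Yang--Baxter equation into another. Even when a candidate twist is known in
closed form, its cocycle equation can be hard to verify. This note asks how
little is needed to verify it for the twists of Khoroshkin, Stolin and
Tolstoy \cite{KST}, which quantize nonstandard trigonometric and rational
$r$-matrices for $sl_2$ and produce integrable deformations of the $XXZ$ and
$XXX$ chains.

We know of two earlier approaches. In \cite{KST} one first proves addition
laws for the $q$-power function of $q$-commuting variables, among them a
three-variable extension of the Faddeev--Volkov identity. The cocycle equation
is reduced to that identity by expanding one factor, reordering and resumming.
Samsonov \cite{Sam2} (see also \cite{Sam1}) showed instead that the element is
gauge equivalent to a $q$-exponential twist of Cremmer--Gervais type. This uses
the addition law for $q$-exponentials, the five-term relation and Heine's
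formula, and was developed further in \cite{KPSST,SST}. In both approaches the
Yangian twist is obtained by a degeneration $q\to1$.

The proof below needs none of these identities and no limit. We replace the
Cartan element in the first tensor factor by a scalar and argue by induction
on that scalar. The only input is the linear recurrence (\ref{rec}), which we
check from the definition in Section 2. The induction step is the computation
(\ref{step}) in Section 3. Section 4 is not needed for the theorem; it recovers
the addition laws of \cite{KST} by the same method.

The recurrence is a special case of identity (9) of \cite{KST}, and
interpolation from integer exponents is also used there. Proving a cocycle
equation by showing that both sides solve a linear equation with a unique
solution is a familiar strategy, see \cite{ABRR,ESS,GTW}. Our contribution is
the observation that the recurrence in the exponent can serve as this linear
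equation.

\section{Recurrence for the $q$-power function}

We work over a field of characteristic zero. Let $q\ne0$ be an element which
is not a root of unity, for example an indeterminate, and put $p=q^2$. With
$(\nu)_p=(p^\nu-1)/(p-1)$, the $q$-power function in base $p$ is the formal
series
$$
(1-x)^{(\nu)}_p=\sum_{n\ge0}
\frac{(-\nu)_p(-\nu+1)_p\cdots(-\nu+n-1)_p}{(n)_p!}\,x^n .
$$
It depends on $\nu$ only through $t=p^{-\nu}$, so we write it as
$$
\phi(t;x)=\sum_{n\ge0}c_n(t)\,x^n,\qquad
c_n(t)=\prod_{j=0}^{n-1}\frac{1-tp^j}{1-p^{j+1}} .
$$
Let $vu=p\,uv$, let $t$ be a central variable, and put
\begin{equation}\label{FM}
F(t)=\phi(t;\,u+t^{-1}v),\qquad M(t)=p^{-1}t\,u+t^{-1}v .
\end{equation}
We claim that
\begin{equation}\label{rec}
F(t/p)=F(t)\bigl(1-M(t)\bigr),\qquad F(1)=1 .
\end{equation}

The second equality holds because $c_n(1)=0$ for $n>0$. For the first, put
$X=u+t^{-1}v$ and $Y=u+pt^{-1}v$. The relation $vu=p\,uv$ gives $uY=Xu$ and
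$vY=pXv$, whence
$$
Y^{n+1}=(u+pt^{-1}v)Y^n=X^n(u+p^{n+1}t^{-1}v).
$$
In degree $n+1$ we have to show that
$c_{n+1}(t/p)Y^{n+1}=c_{n+1}(t)X^{n+1}-c_n(t)X^nM(t)$. Both sides have the
left factor $c_n(t)X^n/(1-p^{n+1})$, and what remains is the linear identity
$$
(1-t/p)(u+p^{n+1}t^{-1}v)=(1-tp^n)(u+t^{-1}v)-(1-p^{n+1})(p^{-1}tu+t^{-1}v).
$$
This proves (\ref{rec}).

A recurrence of this kind determines its solution, in the following sense.

\begin{itemize}
\item[(U)] {\it Let $A(t)$ and $B(t)$ be formal series whose homogeneous
components are Laurent polynomials in $t$. If $A(1)=B(1)$, and the substitution
$t\mapsto t/p$ multiplies both series on the right by the same factor, then
$A(t)=B(t)$.}
\end{itemize}
Indeed, by induction they agree at the infinitely many points $t=p^{-n}$,
$n\ge0$. The same is true for series polynomial in a variable $\nu$, with the
initial point $\nu=0$ and the substitution $\nu\mapsto\nu+1$.

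For the Yangian we need the rational counterpart of (\ref{rec}). Let
$[x,y]=-\eta y^2$ and put
\begin{equation}\label{GN}
G(\nu)=(1-x+\eta\nu y)^\nu=\sum_{n\ge0}\binom{\nu}{n}(\eta\nu y-x)^n,\qquad
N(\nu)=x-\eta(2\nu+1)y .
\end{equation}
Then
\begin{equation}\label{recY}
G(\nu+1)=G(\nu)\bigl(1-N(\nu)\bigr),\qquad G(0)=1 .
\end{equation}
To see this, let $Z$ be any element with $Zy=y(Z+\eta y)$. Then
$(Z+\eta y)^{n+1}=Z(Z+\eta y)^n+\eta Z^ny$, so by induction
$(Z+\eta y)^{n+1}=Z^n(Z+(n+1)\eta y)$. For $Z=1-x+\eta ny$ this is
(\ref{recY}) at $\nu=n$. The homogeneous components are polynomial in $\nu$,
so (\ref{recY}) holds identically.

\section{The cocycle equation}

We use the conventions of \cite{KST} for $U_q(\widehat{sl}_2)$ with zero
central charge. Only the generators $K^{\pm1}=q^{\pm h}$, $e_{-\alpha}$ and
$e_{\delta-\alpha}$ occur. They satisfy
$$
Ke_{-\alpha}K^{-1}=q^{-2}e_{-\alpha},\qquad
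Ke_{\delta-\alpha}K^{-1}=q^{-2}e_{\delta-\alpha},\qquad
[e_{-\alpha},e_{\delta-\alpha}]=0,
$$
and the comultiplication is given by $\Delta K=K\otimes K$ and
$$
\Delta e_{-\alpha}=e_{-\alpha}\otimes K+1\otimes e_{-\alpha},\qquad
\Delta e_{\delta-\alpha}=e_{\delta-\alpha}\otimes1+K\otimes e_{\delta-\alpha}.
$$

\medskip\noindent{\bf Theorem} \cite{KST}{\bf.}
{\it For all $a$ and $b$, the element
\begin{equation}\label{twist}
\F=\Bigl(1-(2)_{q^2}\bigl(a\cdot1\otimes e_{\delta-\alpha}
+b\cdot q^{-h}\otimes q^{-h}e_{-\alpha}\bigr)\Bigr)_{q^2}^{(-h\otimes1/2)}
\end{equation}
is a twist of $U_q(\widehat{sl}_2)$: it is invertible,
$(\varepsilon\otimes\id)\F=(\id\otimes\varepsilon)\F=1$, and}
\begin{equation}\label{coc}
\F_{12}\,(\Delta\otimes\id)\F=\F_{23}\,(\id\otimes\Delta)\F .
\end{equation}

Here $\F$ is a power series in $a,b$. Equation (\ref{coc}) holds in each
degree, so $a$ and $b$ may be given arbitrary values in the graded completion.

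\medskip\noindent{\it Proof.}
Put $u=(2)_p\,a\,e_{\delta-\alpha}$ and $v=(2)_p\,b\,K^{-1}e_{-\alpha}$. With
subscripts denoting tensor factors, the relations above give
$$
vu=p\,uv,\qquad uK=pKu,\qquad vK=pKv,
$$
$$
\Delta u=u_1+K_1u_2,\qquad \Delta v=v_1+K_1^{-1}v_2 .
$$
Thus (\ref{rec}) applies, and the element $M(t)$ of (\ref{FM}) satisfies
\begin{equation}\label{two}
M(t)K=pKM(t),\qquad \Delta M(t)=M_1(t)+M_2(tK_1).
\end{equation}
Substituting $K_1$ or $tK_1$ for $t$ in a series placed in the second factor
is an algebra homomorphism, since $K_1$ commutes with that factor. In this
notation $\F=F_2(K_1)$.

The element $\F$ has constant term $1$, and the counit conditions follow from
$F(1)=1$ and $\varepsilon(u)=\varepsilon(v)=0$. Equation (\ref{coc}) reads
$$
F_2(K_1)\,F_3(K_1K_2)=F_3(K_2)\,(\Delta F)_{23}(K_1),
$$
and its first tensor factor involves only powers of $K$. So it suffices to
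prove it with $K_1$ replaced by the variable $t$. After renumbering the other
two factors, it becomes
\begin{equation}\label{red}
F_1(t)\,F_2(tK_1)=F_2(K_1)\,\Delta F(t).
\end{equation}

At $t=1$ both sides of (\ref{red}) equal $F_2(K_1)$. By (\ref{rec}), the
substitution $t\mapsto t/p$ multiplies the right-hand side on the right by
$1-\Delta M(t)$. It does the same to the left-hand side. Indeed, the first
relation in (\ref{two}) gives $M_1(t)F_2(tK_1/p)=F_2(tK_1)M_1(t)$, and
therefore
\begin{equation}\label{step}
\begin{aligned}
F_1(t/p)\,F_2(tK_1/p)
&=F_1(t)\bigl(1-M_1(t)\bigr)F_2(tK_1/p)\\
&=F_1(t)\,F_2(tK_1)\bigl(1-M_2(tK_1)-M_1(t)\bigr)\\
&=F_1(t)\,F_2(tK_1)\bigl(1-\Delta M(t)\bigr).
\end{aligned}
\end{equation}
Now (\ref{red}) follows from (U). \hfill$\square$

\medskip
The rational-trigonometric form of the twist given in \cite{KST} is the case
$a=\xi$, $b=\xi\eta/(q^{-2}-1)$, written in the generators
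$f_0=K^{-1}e_{-\alpha}$ and $f_1=e_{\delta-\alpha}+\eta f_0/(q^{-2}-1)$. Their
counterparts in the Yangian $Y(sl_2)$ satisfy
$$
[h,f_i]=-2f_i,\qquad [f_1,f_0]=-\eta f_0^2,\qquad
\Delta f_1=f_1\otimes1+1\otimes f_1+\eta\,h\otimes f_0,
$$
with $h$ and $f_0$ primitive. The Yangian form of the theorem states that
{\it the element
\begin{equation}\label{twistY}
\F=\Bigl(1-2\xi\bigl(1\otimes f_1+\eta\,\tfrac h2\otimes f_0\bigr)
\Bigr)^{-h\otimes1/2}
\end{equation}
is a twist of $Y(sl_2)[[\xi]]$.}

The proof is the same. Take $x=2\xi f_1$ and $y=2\xi f_0$ in (\ref{GN}), so
that $\F=G_2(-h_1/2)$. The counit conditions follow from $G(0)=1$ and
$\varepsilon(x)=\varepsilon(y)=0$. In place of (\ref{two}) we have
$$
N(\nu)h=(h+2)N(\nu),\qquad \Delta N(\nu)=N_1(\nu)+N_2(\nu-h_1/2),
$$
and (\ref{coc}) follows from
$$
G_1(\nu)\,G_2(\nu-h_1/2)=G_2(-h_1/2)\,\Delta G(\nu).
$$
These two series agree at $\nu=0$. By (\ref{recY}), the substitution
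$\nu\mapsto\nu+1$ multiplies each of them on the right by $1-\Delta N(\nu)$.
For the left-hand side this is the computation
$$
\bigl(1-N_1(\nu)\bigr)G_2(\nu+1-h_1/2)
=G_2(\nu-h_1/2)\bigl(1-N_2(\nu-h_1/2)-N_1(\nu)\bigr).
$$
Hence they coincide by (U).

\section{Addition laws}

Let $vu=p\,uv$, $vw=p\,wv$ and $wu=p\,uw$. In our notation, identities
(9)--(11) of \cite{KST}, taken in base $p$, are
\begin{align}
\phi(t;u+sv)\,\phi(s;tu+v)&=\phi(ts;u+v),\label{a1}\\
\phi\bigl(t;w(1-p^{-1}u-tv)^{-1}\bigr)\,\phi(t;u+v)&=\phi(t;u+v+w),\label{a2}\\
\phi(t;u+v)\,\phi\bigl(t;(1-tu-p^{-1}v)^{-1}w\bigr)&=\phi(t;u+v+w).\label{a3}
\end{align}
We derive them from (\ref{rec}), writing $F(t;u,v)$ for $F(t)$ when the
arguments vary.

Replacing $v$ by $v/(ts)$ turns (\ref{a1}) into
\begin{equation}\label{a4}
F(t;u,v)\,F(s;tu,t^{-1}v)=F(ts;u,v).
\end{equation}
This holds at $s=1$, and $s\mapsto s/p$ multiplies both sides on the right by
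$1-M(ts)$. So it follows from (U).

Replacing $v$ by $v/t$ turns (\ref{a2}) into
$$
\phi(t;W)\,F(t)=F(t;u+w,v),\qquad W=w(1-p^{-1}u-v)^{-1}.
$$
Both sides equal $1$ at $t=1$. Since $v(u+w)=p(u+w)v$, the substitution
$t\mapsto t/p$ multiplies the right-hand side on the right by
$1-M(t)-p^{-1}tw$. For the left-hand side, (\ref{a4}) and (\ref{rec}) give
$F(t/p)=(1-p^{-1}u-v)F(t;u/p,pv)$, whence
$$
WF(t/p)=wF(t;u/p,pv)=F(t)w .
$$
Together with the case $v=0$ of (\ref{rec}), this yields
$$
\phi(t/p;W)F(t/p)=\phi(t;W)(1-p^{-1}tW)F(t/p)
=\phi(t;W)F(t)\bigl(1-M(t)-p^{-1}tw\bigr),
$$
and (U) applies again. Finally, (\ref{a3}) is the image of (\ref{a2}) under
the anti-automorphism which exchanges $u$ and $v$ and fixes $w$.

\section{Discussions}

{\bf 1.} The computation (\ref{step}) uses only the recurrence and the two
relations (\ref{two}). The relation $vu=p\,uv$ enters only in showing that the
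$q$-power function solves (\ref{rec}). It is in fact necessary for (\ref{rec})
to have a solution with Laurent polynomial components. The component of degree
one must be $F^{(1)}(t)=c_1(t)(u+t^{-1}v)$, and that of degree two must satisfy
$$
F^{(2)}(t/p)-F^{(2)}(t)=-F^{(1)}(t)M(t).
$$
The coefficient of $t^0$ is zero on the left and $(uv-p^{-1}vu)/(1-p)$ on the
right.

\medskip\noindent
{\bf 2.} The deformed $R$-matrices and Hamiltonians of \cite{KST} come from
evaluating (\ref{twist}) and (\ref{twistY}) in two-dimensional
representations, and we have nothing to add to that computation. It would be
interesting to know whether recurrences in several exponents also shorten the
verification of the higher-rank twists of \cite{Sam2,SST}.

\end{document}
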